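\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{example}{Example}

\newcommand{\Se}{\mathcal{S}}
\newcommand{\Ce}{\mathcal{C}}
\newcommand{\Le}{\mathcal{L}}
\newcommand{\Me}{\mathcal{M}}
\newcommand{\Te}{\mathcal{T}}
\newcommand{\Ke}{\mathcal{K}}
\newcommand{\Fe}{\mathcal{F}}
\newcommand{\Ba}{\mathcal{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title{Martingale Measures on Trajectory Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

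\begin{abstract}
A fundamental theorem of asset pricing is proved for markets described only by a set of price trajectories. The set may be any analytic set of paths, in discrete or continuous time, with jumps and with countably many traded options. It carries a martingale measure exactly when no sure profit can be reached from elementary gains by increasing pointwise limits. The same limits give an exact superhedging duality for upper semianalytic claims, and no fixed countable number of iterations suffices. For finitely many assets in infinite discrete time, plain absence of arbitrage is equivalent to every node being charged by a martingale measure concentrated on the set, and a single portfolio is then enough to superhedge. As an application, the two superhedging operators of the trajectorial theory of supermartingales are expressed through binomial martingale measures.
\end{abstract}

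\maketitle

\section{Introduction}

The paper determines which sets of price trajectories carry a martingale measure. The data are a set $\Se$ of conceivable price paths and the gains that trading produces along them; no probability is given. Superhedging prices, null sets and supermartingales can be defined from these data alone. Bender, Ferrando, Gajewski and Gonzalez \cite{BFGG} have proved versions of Doob's decomposition and convergence theorems in such a setting (see \cite{BF} for optional stopping), and their theory even covers some trajectory sets without a martingale measure.

This leaves open the two questions which, under a reference probability, are answered by the fundamental theorem of asset pricing \cite{DS}. Which condition on trading is equivalent to the existence of a martingale measure $Q$ with $Q(\Se)=1$? Is the superhedging price of a claim the supremum of its expectations under these measures? The answers are known for finitely many trading dates. With infinitely many dates, the general results known to us require $\Se$ to be closed or $\sigma$-compact in a suitable sense. The obstacle is that a limit of measures on $\Se$ need not live on $\Se$.

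Theorem \ref{thm:ftap} answers both questions for every analytic, and so for every Borel, trajectory set. Start from the positions dominated by finite sums of elementary gains, and let $\Ce$ be their closure under increasing pointwise limits. If $\Me$ is the set of martingale measures concentrated on $\Se$, then
\[
\Me\neq\emptyset\iff 1\notin\Ce,
\qquad\qquad
\inf\{V: f-V\in\Ce\}=\sup_{Q\in\Me}E_Qf .
\]
Time may be discrete or continuous, the horizon may be infinite, prices may jump, and countably many Borel options may be traded. The hedges in this theorem are iterated limits of simple gains. Theorem \ref{thm:rank} shows that no countable ordinal bounds the number of iterations, already for one asset and countably many trajectories.

In infinite discrete time, the setting of \cite{BFGG}, the iteration collapses when there is no arbitrage. Theorem \ref{thm:discrete} states that the plain pointwise no-arbitrage condition holds if and only if every finite price history has positive mass under a martingale measure concentrated on $\Se$. The duality then holds with a single portfolio, and it is enough to use complete models with at most $d+1$ branches per step, where $d$ is the number of assets. This result needs no measurability of the tree of price histories. When $\Se$ is analytic, the portfolios can be taken Borel.

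Finally, Theorem \ref{thm:operators} gives dual formulas for the operators $\overline I$ and $\overline\sigma$ of \cite{BFGG} without any no-arbitrage hypothesis. It also shows that their continuity property $(L)$ holds at all nodes exactly when every node carries a binomial martingale measure.

\subsection{Relation to the Literature}

For finitely many dates, model-free fundamental theorems and dualities are proved in \cite{ABPS,BFM,BFHMO}; the last paper treats analytic scenario sets. Theorem \ref{thm:discrete} and Corollary \ref{cor:core} are infinite horizon counterparts of results in \cite{BFM,BFHMO}. For the infinite horizon, \cite{BFG} shows that a martingale measure with tree-like support implies $(L)$ and that the converse fails at a single node. Under a reference probability, absence of arbitrage does not suffice over an infinite horizon and limits of gains must be used \cite{Sch}; see \cite{Fuk} for a class of continuous time models in which it does suffice.

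In continuous time, Hou and Ob\l\'oj \cite{HO} obtain a duality in which the trajectory set is replaced by its $\eps$-neighbourhoods. Exact dualities are proved in \cite{BKPT} for $\sigma$-compact sets of continuous paths. Borel claims are reached in \cite{BKN}, for sets of continuous paths that are stable under stopping and satisfy a $\sigma$-compactness condition on the path and its quadratic variation, and in \cite{CKPS}, for closed subsets of the Skorokhod space. Both papers close the gains under lower limits, an idea of Vovk \cite{Vovk16}, and our cone $\Ce$ is of this kind. Both then apply Choquet's theorem. That theorem requires continuity from above, which is where compactness enters; our proof uses only continuity from below. A bipolar theorem with a weak topological closure in place of monotone limits appears in \cite{LRR}.

Several ideas come from elsewhere. Delbaen \cite{Del} showed that continuity from below suffices to represent an increasing convex functional on the bounded continuous functions of a Polish space by measures; see also Nendel \cite{Nen}. This is the closest functional analytic antecedent of Theorem \ref{thm:ftap}. The passage to Baire space and the successive choice of bounds are taken from the usual proof of Choquet's theorem.

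Lemma \ref{lem:capacity} is a version, for non-measurable trees, of the capacitability theorem of Maitra, Purves and Sudderth \cite{MPS}; related game-theoretic dualities are in \cite{Vovk09,Fro}. Results of this type evaluate $\sup_Q Q(\Se)$ but do not produce a measure with $Q(\Se)=1$. The upcrossing argument of Lemma \ref{lem:fatou} follows \cite{SVT,TDD}, and restarting a strategy, as in Lemma \ref{lem:restart}, is a familiar device in gambling theory. Lemma \ref{lem:tree} reflects the representation of martingale laws by extremal ones \cite{WW}, and Lemma \ref{lem:KS} uses the method of \cite{KS}.

\subsection{Structure of the Paper}

Section \ref{sec:setting} defines markets and the superhedging operator. Section \ref{sec:ftap} proves the general theorem and Section \ref{sec:discrete} the theorem for infinite discrete time. Section \ref{sec:operators} identifies $\overline I$ and $\overline\sigma$. Section \ref{sec:examples} shows that the number of limits cannot be bounded and gives examples. The statements on Borel portfolios are proved in Appendix \ref{app:borel}.

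\section{Basic Setting and the Superhedging Operator}\label{sec:setting}

\subsection{Trajectorial Setting}

Let $\N=\{1,2,\dots\}$ and let $\Ba=\N^\N$ be Baire space. A subset of a Polish space $\Omega$ is \emph{analytic} if it is the projection of a closed subset of $\Omega\times\Ba$. We use the following facts from \cite{Kec}. Analytic sets include the Borel sets and are universally measurable. They are stable under countable unions and intersections, and under Borel images and preimages. Every nonempty analytic set is a continuous image of $\Ba$.

A function $f$ on an analytic set is \emph{upper semianalytic} if $\{f>r\}$ is analytic for all $r\in\R$. Measures are always completed. Unless stated otherwise, $\sup\emptyset=-\infty$ and $\inf\emptyset=\infty$.

\begin{definition}[{\bf Market}]
A \emph{market} consists of a nonempty subset $\Se$ of a Polish space $\Omega$, the \emph{trajectory set}, and a sequence $g_1,g_2,\dots$ of real Borel functions on $\Omega$, the \emph{elementary gains}. We write $\Me$ for the set of Borel probability measures $Q$ such that $Q(\Se)=1$ and every $g_i$ is $Q$-integrable with $E_Qg_i\le0$.
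\end{definition}

\begin{example}\label{ex:markets}
Let the time set be $\N_0$, $[0,T]$ or $[0,\infty)$. Let $\Omega$ consist of the $\R^d$-valued c\`adl\`ag paths $S$ with $S_0=s_0$ (all such sequences, in discrete time), and put $\Fe_t=\sigma(S_r:r\le t)$. Fix a countable dense set of dates containing the endpoints and, for each such date $s$, a countable algebra generating $\Fe_s$.

a) Take the buy-and-hold gains $\pm\one_A(S^i_t-S^i_s)$, where $i\le d$, $s<t$ are among the chosen dates, and $A$ belongs to the algebra at time $s$. By a monotone class argument and right continuity, $\Me$ is the set of martingale measures concentrated on $\Se$.

b) Take the same gains for all the stopped paths $S_{\cdot\wedge\tau_n}$, where $\tau_n=\inf\{t:|S_t|\vee|S_{t-}|\ge n\}$. If the paths in $\Se$ are continuous, or have uniformly bounded jumps, these gains are bounded on $\Se$ and $\Me$ is the set of local martingale measures concentrated on $\Se$. This description of $\Me$ also holds for nonnegative prices with arbitrary jumps. Indeed, a nonnegative local martingale stopped at $\tau_n$ is dominated on $[0,t]$ by the integrable variable $n+|S_{t\wedge\tau_n}|$.

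c) A Borel option $\psi$ with bid $\underline p$ and ask $\overline p$ contributes the gains $\psi-\overline p$ and $\underline p-\psi$. Countably many options may be added to a) or b). Then $\Me$ consists of the (local) martingale measures on $\Se$ that respect all quotes.
\end{example}

\subsection{Superhedging and Free Lunches}

Put $w_k=1+|g_1|+\dots+|g_k|$. Let $\Le$ be the set of functions $f:\Se\to(-\infty,\infty]$ such that $f\ge-cw_k$ for some $c$ and $k$. If the gains are bounded, $\Le$ consists of the functions bounded from below. Inequalities and limits are meant at every point of $\Se$.

\begin{definition}[{\bf Superhedging operator}]
Let $\Ce_0$ be the set of $f\in\Le$ such that $f\le\sum_{i\le n}\lambda_ig_i$ for some $n$ and some $\lambda_i\ge0$. For a countable ordinal $\xi>0$, let $\Ce_\xi$ be the set of limits of nondecreasing sequences from $\bigcup_{\eta<\xi}\Ce_\eta$. Set
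\[
\Ce=\bigcup_{\xi<\omega_1}\Ce_\xi,
\qquad
\pi(f)=\inf\{V\in\R:f-V\in\Ce\}\quad(f\in\Le).
\]
The market admits a \emph{free lunch} if $1\in\Ce$.
\end{definition}

\begin{remark}
Thus $\Ce$ is the smallest class that contains $\Ce_0$ and is closed under increasing limits. By induction, $f'\in\Le$ and $f'\le f\in\Ce_\xi$ imply $f'\in\Ce_\xi$. Hence $\liminf f_n\in\Ce$ whenever the $f_n\in\Ce$ have a common lower bound $-cw_k$. In financial terms, each passage to the limit is made within one credit line. For bounded gains, $1\in\Ce_1$ is a pointwise form of the free lunch with bounded risk of \cite{Sch}.
\end{remark}

\section{The Fundamental Theorem}\label{sec:ftap}

This section proves the main result. Its only hypothesis is that the trajectory set is analytic.

\begin{theorem}[{\bf Fundamental theorem and duality}]\label{thm:ftap}
Let $\Se$ be analytic.
\begin{itemize}
\item[a)] There is no free lunch if and only if $\Me\neq\emptyset$.
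\item[b)] An upper semianalytic $f\in\Le$ belongs to $\Ce$ if and only if $E_Qf\le0$ for all $Q\in\Me$. Consequently
\[
\pi(f)=\sup_{Q\in\Me}E_Qf,
\]
and the infimum defining $\pi(f)$ is attained when it is finite.
\end{itemize}
\end{theorem}

\begin{remark}
By b), every Borel gain in $\Le$ with nonpositive expectation under $\Me$ already lies in $\Ce$. In the bounded case of Example \ref{ex:markets}--b), for instance, $\Ce$ contains the terminal gain of every simple Borel strategy whose wealth is bounded from below. In that case $\Ce$ does not depend on the chosen dates and algebras.
\end{remark}

The proof rests on two lemmas. The first makes all the data continuous.

\begin{lemma}[{\bf Lifting}]\label{lem:lift}
Let $\Se$ be analytic and $f:\Se\to\R$ upper semianalytic. There are continuous maps $\phi:\Ba\to\Omega$ and $u:\Ba\to\R$ such that $\phi(\Ba)=\Se$, every $g_i\circ\phi$ is continuous, and
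\[
f(S)=\max\{u(\alpha):\phi(\alpha)=S\},\qquad S\in\Se.
\]
\end{lemma}

\begin{proof}
Consider the nonempty set
\[
\{(S,r,y)\in\Se\times\R\times\R^\N:\ r\le f(S),\ y_i=g_i(S)\text{ for all }i\}.
\]
It is analytic, since $r\le f(S)$ means that $r\le\rho$ or $f(S)>\rho$ for every rational $\rho$. Take a continuous map from $\Ba$ onto this set, and let $\phi$ and $u$ be its first two components.
\end{proof}

\begin{lemma}[{\bf Finite Separation}]\label{lem:sep}
Let $u,\gamma_1,\dots,\gamma_n$ be real functions on a nonempty set, with $u\le N$ for some $N>0$. Suppose that $u\le\sum_i\lambda_i\gamma_i$ holds for no $\lambda\in[0,\infty)^n$. Then for each $\eps>0$ there is a finitely supported probability $P$ with $E_Pu>-\eps$ and $E_P\gamma_i<\eps$ for all $i\le n$.
\end{lemma}

\begin{proof}
Otherwise the convex hull of the range of $(-u,\gamma_1,\dots,\gamma_n)$ is disjoint from $(-\infty,\eps)^{n+1}$. Separating these sets gives $\lambda_0,\dots,\lambda_n\ge0$ with sum one such that
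\[
\lambda_0u+\eps\le G:=\sum_{i=1}^n\lambda_i\gamma_i .
\]
If $\lambda_0>0$, then $u\le G/\lambda_0$. If $\lambda_0=0$, then $u\le NG/\eps$. Both contradict the hypothesis.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm:ftap}}]
It suffices to prove the equivalence in b). Applied to $1$ it gives a), and applied to $f-V$ it gives the assertions on $\pi$.

\emph{Step 1: Necessity.} We claim that each $f\in\Ce$ has a Borel majorant $\tilde f$ with $E_Q\tilde f\le0$ for all $Q\in\Me$. This is clear for $\Ce_0$. If $f_n\uparrow f$ and each $f_n$ has such a majorant, then $\tilde f_n\ge f_1\ge-cw_k$ on $\Se$, with $c$ and $k$ independent of $n$. By Fatou's lemma, $\liminf\tilde f_n$ serves for $f$. This proves the claim and the ``only if'' part.

\emph{Step 2: Penalties.} Let $f\in\Le\setminus\Ce$ be upper semianalytic. The functions $(f\wedge N)-1/N$ increase to $f$, so one of them, say $f'$, is not in $\Ce$. We will find $Q\in\Me$ with $E_Qf'\ge0$, and hence with $E_Qf\ge1/N$.

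Take $\phi$ and $u$ from Lemma \ref{lem:lift} for $f'$, so that $u\le N$, and put $\gamma_i=g_i\circ\phi$. For a function $v$ on $\Ba$ define
\[
v^*(S)=\sup\{v(\alpha):\phi(\alpha)=S\},\qquad S\in\Se.
\]
Then $u^*=f'$, and $v_m\uparrow v$ implies $v_m^*\uparrow v^*$. For each $k$, the sets
\[
B_{k,m}=\big\{\alpha\in\Ba:\ \max\{\alpha_1,\dots,\alpha_k,w_k(\phi(\alpha))\}>m\big\}
\]
decrease to the empty set as $m\to\infty$. Starting with $u_0=u$, we choose integers $m_k$ such that
\begin{equation}\label{eq:penalty}
u_k=u_{k-1}-k\,(w_k\circ\phi)\,\one_{B_{k,m_k}}
\quad\text{satisfies}\quad u_k^*\in\Le\setminus\Ce .
\end{equation}
This is possible. The candidates for $u_k^*$ are at least $u_{k-1}^*-kw_k$, so they lie in $\Le$. They increase to $u_{k-1}^*\notin\Ce$ as $m_k\to\infty$, so they cannot all lie in $\Ce$.

\emph{Step 3: Approximate measures.} An inequality $u_n\le\sum_{i\le n}\lambda_i\gamma_i$ with $\lambda_i\ge0$ would give $u_n^*\in\Ce_0$. Lemma \ref{lem:sep} therefore provides finitely supported probabilities $P_n$ on $\Ba$ with
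\begin{equation}\label{eq:approx}
E_{P_n}u\ge E_{P_n}u_n>-\frac1n,\qquad E_{P_n}\gamma_i<\frac1n\quad(i\le n).
\end{equation}
As $u\le N$, each of the first $n$ penalties in \eqref{eq:penalty} has $P_n$-expectation at most $N+1$. For $i\le k\le n$ we have $w_k\ge1+|g_i|$, and thus
\[
P_n(\alpha_i>m_k)\le\frac{N+1}k,
\qquad
E_{P_n}\big[|\gamma_i|\one_{\{|\gamma_i|>m_k\}}\big]\le\frac{N+1}k .
\]
For fixed $k$, the remaining measures $P_1,\dots,P_{k-1}$ live on a finite set. It follows that, under the family $(P_n)$, each coordinate $\alpha_i$ is tight and each $\gamma_i$ is uniformly integrable. In particular $(P_n)$ is tight on $\Ba$.

\emph{Step 4: The limit.} By Prokhorov's theorem a subsequence of $(P_n)$ converges weakly to a probability $P$ on $\Ba$. The $\gamma_i$ are continuous and uniformly integrable, so they are $P$-integrable, and $E_P\gamma_i\le0$ by \eqref{eq:approx}. Since $u$ is continuous and bounded from above, \eqref{eq:approx} also gives $E_Pu\ge0$.

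Let $Q=P\circ\phi^{-1}$. The set $\Se=\phi(\Ba)$ is $Q$-measurable and every Borel set disjoint from it is $Q$-null, so $Q(\Se)=1$. Hence $Q\in\Me$ and $E_Qf'\ge E_Pu\ge0$.
\end{proof}

The theorem also identifies the null sets and gives the pathwise substitute for an equivalent martingale measure.

\begin{corollary}[{\bf Null sets and full support}]
Let $\Se$ be analytic. An analytic $A\subseteq\Se$ satisfies $\one_A\in\Ce$ if and only if $Q(A)=0$ for all $Q\in\Me$. Some $Q\in\Me$ charges every nonempty relatively open subset of $\Se$ if and only if no such subset has its indicator in $\Ce$.
\end{corollary}

\begin{proof}
The first assertion is Theorem \ref{thm:ftap}--b), and it gives necessity in the second. For sufficiency, let $(A_n)$ be a countable base of nonempty open subsets of $\Se$, and choose $Q_n\in\Me$ with $Q_n(A_n)>0$. The mixture of the $Q_n$ with weights proportional to $2^{-n}/E_{Q_n}w_n$ integrates every $g_i$, and so belongs to $\Me$.
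\end{proof}

\section{No Arbitrage in Infinite Discrete Time}\label{sec:discrete}

In this section time is $\N_0$ and the gains are those of Example \ref{ex:markets}--a). We show that the ordinary notion of arbitrage yields a fundamental theorem.

\subsection{Nodes, Portfolios and Tree Measures}

A \emph{node} is an initial segment $\nu=(S_0,\dots,S_j)$ of a trajectory in $\Se$; the root is $\nu_0=(s_0)$. Let $\Se_\nu$ be the set of trajectories in $\Se$ that extend $\nu$, and put
\[
\Delta_jS=S_{j+1}-S_j,\qquad D_\nu=\{\Delta_jS:S\in\Se_\nu\}.
\]
For $x\in D_\nu$, the successor of $\nu$ with increment $x$ is written $\nu x$. For a function $X$ on the nodes we write $X_n(S)=X(S_0,\dots,S_n)$ and $X_\infty=\liminf_nX_n$.

\begin{definition}[{\bf Arbitrage}]
A \emph{portfolio} is any function $H$ from the nodes to $\R^d$. Its wealth from initial capital $V$ is $\Pi^{V,H}_n=V+\sum_{j<n}H_j\cdot\Delta_jS$. The portfolio is \emph{admissible} if $\Pi^{0,H}$ is bounded from below by a constant. It is an \emph{arbitrage} if, in addition, $\Pi^{0,H}_\infty\ge0$ on $\Se$, with strict inequality for some trajectory.
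\end{definition}

As in \cite{BFGG}, portfolios need not be measurable. We allow a correspondingly large class of sets and claims. The \emph{node topology} on $\Omega$ is the product of the discrete topologies. It is metrizable, and $S^n\to S$ means that each coordinate of $S^n$ eventually equals that of $S$.

\begin{definition}[{\bf Souslin sets}]
A subset of $\Omega$ is \emph{Souslin} if it is the projection of a closed subset of $\Omega\times\Ba$, where $\Omega$ has the node topology. A function $f$ on $\Se$ is Souslin if all the sets $\{f>r\}$ are.
\end{definition}

Analytic sets are Souslin, because the node topology is finer than the Euclidean one. Souslin sets are stable under countable unions and intersections, so they include the Borel sets of the node topology. Among these are all trajectorially complete sets in the sense of \cite{BFGG}, which are exactly the closed sets.

Let $\Ke(\nu)$ be the set of probabilities with mean zero that are supported by an affinely independent subset of $D_\nu$. The probabilities with mean zero on a given finite subset of $D_\nu$ form a polytope whose vertices lie in $\Ke(\nu)$. Hence every finitely supported probability on $D_\nu$ with mean zero is a mixture of elements of $\Ke(\nu)$.

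\begin{definition}[{\bf Tree measures}]
Choose $q_\mu\in\Ke(\mu)$ at every node $\mu$ where this is possible. Starting from $\nu$, draw the increments according to these choices. If a node $\mu$ with $\Ke(\mu)=\emptyset$ is reached, keep the price constant from then on; such a path is not in $\Se$, as $0\notin D_\mu$. The resulting laws form the set $\Te_\nu$ of \emph{tree measures}. For Souslin $\Se$ we put
\[
\Te^1_\nu=\{Q\in\Te_\nu:Q(\Se)=1\},\qquad \Te^1=\Te^1_{\nu_0}.
\]
\end{definition}

A tree measure is a martingale law with at most $d+1$ branches per step, so it is binomial if $d=1$. It lives on the branches of a finitely branching tree. These form a compact set on which the two topologies agree. Souslin sets have analytic traces on this compact set and are therefore measurable. Note that $\Te^1\subseteq\Me$.

\begin{theorem}[{\bf Fundamental theorem in infinite discrete time}]\label{thm:discrete}
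Let $\Se$ be Souslin. The following are equivalent:
\begin{itemize}
\item[(i)] There is no arbitrage.
\item[(ii)] For every node $\nu$ there is $Q\in\Te^1$ with $Q(\Se_\nu)>0$.
\end{itemize}
In this case every Souslin $f$ that is bounded from below satisfies
\begin{equation}\label{eq:duality}
\inf\big\{V:\ \Pi^{V,H}_\infty\ge f\text{ for some admissible }H\big\}
=\sup_{Q\in\Te^1}E_Qf .
\end{equation}
If $\Se$ is analytic and $f$ is upper semianalytic, then Borel portfolios suffice in {\rm(i)} and in \eqref{eq:duality}, and both sides of \eqref{eq:duality} equal $\pi(f)=\sup_{Q\in\Me}E_Qf$.
\end{theorem}

\begin{remark}
Unlike in finite horizon, (i) cannot be checked one step at a time. Take all paths with increments $\pm1$ and delete a closed nowhere dense set of positive coin-tossing measure. No node changes, but (ii) fails, and so an arbitrage appears.
\end{remark}

\subsection{Excessive Functions}

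A function $X$ from the nodes to $[0,\infty]$ is \emph{excessive} if $\sum_xq(x)X(\nu x)\le X(\nu)$ for all $\nu$ and all $q\in\Ke(\nu)$. The inequality then holds for all finitely supported $q$ on $D_\nu$ with mean zero. Countable sums and lower limits of excessive functions are excessive. For arbitrary $f\ge0$ put
\[
J_\nu f=\inf\{X(\nu):\ X\text{ excessive},\ X_\infty\ge f\text{ on }\Se_\nu\}.
\]
Here $X$ only needs to be specified from $\nu$ onwards, since it can be set to $\infty$ elsewhere. We have
\begin{equation}\label{eq:glue}
J_\nu f\le\sup_{\Se_\nu}f,
\qquad
J_\nu f\le\sup_{q\in\Ke(\nu)}\sum_xq(x)J_{\nu x}f,
\end{equation}
where the last supremum is read as $0$ if $\Ke(\nu)=\emptyset$. The first inequality uses a constant $X$. For the second, take an $\eps$-optimal function after each successor of $\nu$, and give $X(\nu)$ the least value that keeps $X$ excessive.

The proof of Theorem \ref{thm:discrete} uses four lemmas.

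\begin{lemma}[{\bf Monotone Convergence}]\label{lem:fatou}
Let $X^1,X^2,\dots$ be excessive, let $\nu$ be a node and let $\eps>0$. There is an excessive $Z$ with $Z(\nu)\le\eps$ such that $Y=\liminf_nX^n+Z$ satisfies
\[
Y_\infty\ge\liminf_nX^n_\infty\quad\text{on }\Se_\nu.
\]
In particular, $0\le f_n\uparrow f$ implies $J_\nu f_n\uparrow J_\nu f$.
\end{lemma}

\begin{proof}
Fix $m\in\N$ and rationals $0<a<b$. Define $Z^{m,a,b}$ from $\nu$ onwards, with initial value $a$. It stays constant until a node where $X^n<a$ for some $n\ge m$. For the least such $n$, it then copies the increments of $X^n$ until $X^n>b$. This completes one round, and the procedure starts again. An infinite value, once reached, is kept forever.

During a round, $Z^{m,a,b}$ equals $X^n$ plus a nonnegative constant. It is therefore nonnegative and excessive, and after $r$ completed rounds it never falls below $r(b-a)$. If $S\in\Se_\nu$ satisfies
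\[
\liminf_k\,\inf_{n\ge m}X^n_k(S)<a<b<\inf_{n\ge m}X^n_\infty(S),
\]
then every waiting period and every round ends, so $Z^{m,a,b}_\infty(S)=\infty$.

Let $Z$ be a sum of all the $Z^{m,a,b}$ with strictly positive weights, chosen so that $Z(\nu)\le\eps$. Where $Z_\infty=\infty$ there is nothing to prove. Elsewhere, for every $m$,
\[
Y_\infty\ge\liminf_k\,\inf_{n\ge m}X^n_k\ge\inf_{n\ge m}X^n_\infty .
\]
For the last assertion, take $X^n$ with $X^n_\infty\ge f_n$ and $X^n(\nu)\le J_\nu f_n+\eps$.
\end{proof}

\begin{lemma}[{\bf Capacitability}]\label{lem:capacity}
For every Souslin $f\ge0$ and every node $\nu$,
\[
J_\nu f=\sup_{Q\in\Te_\nu}E_Q[f\one_\Se].
\]
\end{lemma}

\begin{proof}
Let $j$ be the time of $\nu$. Extend $f$ by zero to $\Omega$, and extend functions of nodes by zero to all other finite sequences. An excessive $X$ with $X(\nu)<\infty$ is then a supermartingale from time $j$ under each $Q\in\Te_\nu$. Fatou's lemma gives ``$\ge$''.

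For the converse, enumerate the positive rationals as $(r_i)$. The functions $\max_{i\le n}r_i\one_{\{f>r_i\}}$ increase to $f$, so by Lemma \ref{lem:fatou} it suffices to treat these. Let $\{f>r_i\}$ be the projection of the closed set $F_i$. Put
\[
u(S,\alpha)=r_{\alpha_1}\one_{F_{\alpha_1}}\big(S,(\alpha_2,\alpha_3,\dots)\big)\quad\text{if }\alpha_1\le n,
\]
and $u(S,\alpha)=0$ otherwise. We may thus assume that $f(S)=\sup_\alpha u(S,\alpha)$ on $\Omega$, where $u\ge0$ is bounded and upper semicontinuous. For $\beta\in\N^k$ let
\[
f^\beta(S)=\sup\{u(S,\alpha):\ \alpha_i\le\beta_i\text{ for }i\le k\}.
\]
Then $f^\emptyset=f$, and $f^{(\beta,m)}\uparrow f^\beta$ as $m\to\infty$.

Fix $\eps>0$. To each node $\mu$ lying $k$ steps after $\nu$ we attach a sequence $\beta(\mu)\in\N^k$, starting with $\beta(\nu)=\emptyset$, and we write $W(\mu)=J_\mu f^{\beta(\mu)}$. Given $\beta=\beta(\mu)$, Lemma \ref{lem:fatou} yields $m$ with
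\[
J_\mu f^{(\beta,m)}\ge W(\mu)-\eps2^{-k}.
\]
Set $\beta(\mu x)=(\beta,m)$ for all $x\in D_\mu$. By \eqref{eq:glue}, either $\Ke(\mu)=\emptyset$ and $W(\mu)=0$, or there is $q_\mu\in\Ke(\mu)$ with
\[
\sum_xq_\mu(x)W(\mu x)\ge W(\mu)-2\eps2^{-k}.
\]
Let $Q\in\Te_\nu$ be defined by these choices. Then $E_QW_n\ge J_\nu f-4\eps$ for all $n\ge j$. As $W$ is bounded, Fatou's lemma gives
\[
E_Q\big[\limsup_nW_n\big]\ge J_\nu f-4\eps .
\]

It remains to see that $\limsup_nW_n\le f$. Suppose $W_{j+k}(S)>r>0$ for infinitely many $k$. The sequences attached to the initial segments of $S$ extend one another and define some $\beta\in\Ba$. By the first inequality in \eqref{eq:glue}, for each such $k$ there is a pair $(S^k,\alpha^k)$ with $u(S^k,\alpha^k)>r$, where $S^k$ agrees with $S$ up to time $j+k$ and $\alpha^k_i\le\beta_i$ for $i\le k$. A diagonal subsequence of $(\alpha^k)$ converges to some $\alpha$. Upper semicontinuity gives $f(S)\ge u(S,\alpha)\ge r$.
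\end{proof}

The next lemma turns mass close to one into mass equal to one.

\begin{lemma}[{\bf Restarting}]\label{lem:restart}
Let $\Se$ be Souslin and suppose that $J_\nu1=1$ at every node. Then, at every node, $\Te^1_\nu\neq\emptyset$ and $J_\nu f=\sup_{Q\in\Te^1_\nu}E_Qf$ for all Souslin $f\ge0$.
\end{lemma}

\begin{proof}
By \eqref{eq:glue}, no $\Ke(\mu)$ is empty. So all initial segments charged by a tree measure are nodes. For $Q\in\Te_\nu$ and $0<\delta<1$, let $\tau$ be the first time $n$, from $\nu$ onwards, at which $Q(\Se\mid\Fe_n)<\delta$. L\'evy's zero-one law and conditioning at $\tau$ give
\begin{equation}\label{eq:levy}
Q(\{\tau=\infty\}\setminus\Se)=0,
\qquad
Q(\Se\cap\{\tau<\infty\})\le\delta\,Q(\tau<\infty).
\end{equation}
In particular $(1-\delta)Q(\tau<\infty)\le1-Q(\Se)$.

By Lemma \ref{lem:capacity}, each node $\mu$ has some $Q_\mu\in\Te_\mu$ with $Q_\mu(\Se)\ge3/4$. Take $\delta=1/2$. Starting at $\nu$, follow $Q_\nu$ until its time $\tau$. At the node $\mu$ then reached, switch to $Q_\mu$ and follow it until its own time $\tau$, and so on. Each run lasts at least one step, so this defines a tree measure. Each run ends with conditional probability at most $1/2$, so almost surely some run never ends. Only countably many nodes are charged. The first relation in \eqref{eq:levy}, applied at each of them, shows that the path lies in $\Se$ almost surely. Hence $\Te^1_\nu\neq\emptyset$.

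Now let $Q\in\Te_\nu$ and $\delta$ be arbitrary. Follow $Q$ until $\tau$, and continue from the node $\mu$ reached with an element of $\Te^1_\mu$. By \eqref{eq:levy}, the resulting measure $Q'$ lies in $\Te^1_\nu$, and for every $N$
\[
E_{Q'}f\ge E_Q[(f\wedge N)\one_\Se]-N\delta .
\]
Let $\delta\to0$, then $N\to\infty$, and apply Lemma \ref{lem:capacity}.
\end{proof}

Call a node $\nu$ \emph{balanced} if $0$ lies in the relative interior of $\conv D_\nu$. By separation, this holds if and only if every $h\in\R^d$ with $h\cdot x\ge0$ on $D_\nu$ satisfies $h\cdot x=0$ on $D_\nu$.

\begin{lemma}[{\bf One-Step Hedging}]\label{lem:onestep}
Let $\nu$ be balanced. Then every $x\in D_\nu$ is charged by some $q\in\Ke(\nu)$. If $X$ is excessive and $X(\nu)<\infty$, there is $h\in\R^d$ with
\[
X(\nu x)\le X(\nu)+h\cdot x\quad\text{for all }x\in D_\nu.
\]
\end{lemma}

\begin{proof}
For $y\in\conv D_\nu$ we have $-\eps y\in\conv D_\nu$ for small $\eps>0$. So $0$ is a convex combination in which $y$ has positive weight. Taking $y=x$ proves the first claim.

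For $y\in\conv D_\nu$, let $\varphi(y)$ be the supremum of $\sum_xp(x)X(\nu x)$ over the finitely supported probabilities $p$ on $D_\nu$ with mean $y$. The function $\varphi$ is concave and nonnegative, and $\varphi(0)\le X(\nu)$. By the preceding observation it is finite everywhere. A supergradient $h$ at the relative interior point $0$ has the required property.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm:discrete}}]
(i) $\Rightarrow$ (ii). Every node is balanced, since otherwise a single trade at that node is an arbitrage. Iterating Lemma \ref{lem:onestep}, an excessive $X$ with $X(\nu)<\infty$ is dominated from $\nu$ onwards by a wealth process started at $\nu$ with capital $X(\nu)$.

Suppose $J_\nu1<1$, and choose such an $X$ with $X(\nu)<1$ and $X_\infty\ge1$ on $\Se_\nu$. The corresponding portfolio, set to zero at all other nodes, has gains at least $-1$. Its terminal gain is at least $1-X(\nu)>0$ on $\Se_\nu$ and is zero elsewhere. This contradicts (i). So $J_\nu1=1$ at every node, and Lemma \ref{lem:restart} applies.

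Given $\nu$, choose at each earlier node on the way to $\nu$ a transition that charges the next step, using Lemma \ref{lem:onestep}. On reaching $\nu$, or at the first deviation from that way, continue from the current node $\mu$ with an element of $\Te^1_\mu$. This proves (ii).

(ii) $\Rightarrow$ (i). Let $H$ be admissible with $\Pi^{0,H}_\infty\ge0$, and let $Q\in\Te^1$. Then $\Pi^{0,H}$ is a $Q$-martingale bounded from below. By the conditional Fatou lemma it is nonnegative, and its mean is zero. Thus
\begin{equation}\label{eq:vanish}
\Pi^{0,H}\text{ vanishes at every node charged by }Q.
\end{equation}
Under (ii) it vanishes at all nodes, so $H$ is not an arbitrage.

In \eqref{eq:duality}, the inequality ``$\ge$'' is Fatou's lemma. For the converse we may assume $f\ge0$. If $V$ exceeds the right-hand side, Lemma \ref{lem:restart} gives an excessive $X$ with $X(\nu_0)<V$ and $X_\infty\ge f$. A wealth process that dominates $X$ is nonnegative and superhedges $f$.

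The statements for analytic $\Se$ are proved in Appendix \ref{app:borel}.
\end{proof}

\subsection{Trajectory Sets with Arbitrage}

If arbitrage is present, it can be removed without reference to probability. Let $\Se^0=\Se$. Obtain $\Se^{\xi+1}$ by deleting from $\Se^\xi$ every trajectory along which some arbitrage of $\Se^\xi$ has nonzero wealth at some time. At limit ordinals take intersections. The sets decrease, so they stabilize at a set $\Se^*$, which may be empty.

\begin{corollary}\label{cor:core}
Let $\Se$ be Souslin. Then $\Te^1\neq\emptyset$ if and only if $\Se^*\neq\emptyset$. In that case \eqref{eq:duality} holds for all Souslin $f$ bounded from below, with admissibility and superhedging required on $\Se^*$ only. If $\Se$ is analytic and $f$ is upper semianalytic, $\Te^1$ may be replaced by $\Me$.
\end{corollary}

\begin{proof}
Each $\Se^\xi$ is relatively closed in $\Se$ for the node topology, and hence Souslin. Let $Q\in\Te^1$, and let $K$ be the set of paths all of whose initial segments are charged by $Q$. We show that $K\cap\Se\subseteq\Se^\xi$ for all $\xi$. If this holds for $\xi$, then $Q$ is a tree measure of $\Se^\xi$ concentrated on $\Se^\xi$, and \eqref{eq:vanish} gives the inclusion for $\xi+1$. Limit stages are immediate.

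So $\Se$ and $\Se^*$ have the same set $\Te^1$. If $\Se^*$ is nonempty, it has no arbitrage and Theorem \ref{thm:discrete} applies to it. The last assertion follows from Lemma \ref{lem:tree}.
\end{proof}

\section{The Two Superhedging Operators and Property $(L)$}\label{sec:operators}

Let $d=1$. We recall the operators of \cite{BFGG}, with all wealth processes started at the node $\nu$. For $f\ge0$,
\[
\overline I_\nu f=\inf\Big\{\sum_{m\ge1}V^m:\ f\le\sum_{m\ge1}\Pi^{V^m,H^m}_\infty\text{ on }\Se_\nu\Big\},
\]
where each $\Pi^{V^m,H^m}$ must be nonnegative on $\Se_\nu$ at all times. The outer integral $\overline\sigma_\nu f$ is defined in the same way with one more summand $\Pi^{V^0,H^0}_n$. This summand has finite maturity $n$ and arbitrary sign, and $V^0$ is added to the cost. Property $(L_\nu)$ is equivalent to $\overline\sigma_\nu0=0$. A set $A$ is null if $\overline I_{\nu_0}\one_A=0$.

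\begin{theorem}[{\bf Dual representation}]\label{thm:operators}
Let $\Se$ and $f\ge0$ be Souslin.
\begin{itemize}
\item[a)] At every node $\nu$,
\begin{align*}
\overline I_\nu f&=\sup_{Q\in\Te_\nu}E_Q[f\one_\Se],\\
\overline\sigma_\nu f&=\inf_{V,H,n}\ \sup_{Q\in\Te_\nu}\Big(V+E_Q\big[(f-\Pi^{V,H}_n)^+\one_\Se\big]\Big).
\end{align*}
\item[b)] Property $(L_\nu)$ holds at every node if and only if $\Te^1_\nu\neq\emptyset$ at every node. In this case
\[
\overline\sigma_\nu f=\overline I_\nu f=\sup_{Q\in\Te^1_\nu}E_Qf .
\]
\end{itemize}
\end{theorem}

\begin{remark}
By a), a Souslin subset of $\Se$ is null exactly when it is null under every binomial tree measure. Almost sure theorems for binomial martingales therefore hold almost everywhere on $\Se$, provided their exceptional sets are Souslin.
\end{remark}

\begin{proof}[{\bf Proof of Theorem \ref{thm:operators}}]
a) We show that $\overline I_\nu=J_\nu$. A countable sum of nonnegative wealth processes is excessive, and its lower limit dominates the sum of the lower limits. Hence $J_\nu\le\overline I_\nu$.

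Conversely, let $X$ be excessive with $X(\nu)<\infty$ and $X_\infty\ge f$ on $\Se_\nu$. At an unbalanced node, all nonzero increments have the same sign. Call such an increment an \emph{arbitrage move}. Start with capital $X(\nu)$. Hold the position from Lemma \ref{lem:onestep} at balanced nodes and no position at unbalanced nodes, and stop trading after the first arbitrage move.

If $0\in D_\mu$, then the point mass at $0$ belongs to $\Ke(\mu)$, so $X(\mu0)\le X(\mu)$. The wealth therefore dominates $X$ as long as no arbitrage move has occurred, and it is always nonnegative.

Next hold one unit in the favourable direction at every unbalanced node. From zero capital this gives a nondecreasing wealth, which is positive after an arbitrage move. Infinitely many copies of it cover all trajectories with such a move, at no cost. Thus $\overline I_\nu f\le X(\nu)$.

The first formula now follows from Lemma \ref{lem:capacity}. The second follows from the first, because by definition
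\[
\overline\sigma_\nu f=\inf_{V,H,n}\big(V+\overline I_\nu(f-\Pi^{V,H}_n)^+\big).
\]
Here $(f-\Pi^{V,H}_n)^+$ is Souslin, since $\Pi^{V,H}_n$ is continuous in the node topology.

b) Let $Q\in\Te^1_\nu$. Wealth processes are $Q$-martingales, so integrating the inequality in the definition of $\overline\sigma_\nu$ gives
\[
E_Qf\le\overline\sigma_\nu f\le\overline I_\nu f .
\]
For $f=0$ this yields $(L_\nu)$. Conversely, $(L_\nu)$ implies $J_\nu1=\overline I_\nu1=1$: a cheaper superhedge of $1$, together with the constant $-1$, would give $\overline\sigma_\nu0<0$. If this holds at every node, Lemma \ref{lem:restart} and the last display give the remaining assertions.
\end{proof}

\section{The Number of Limits and Some Examples}\label{sec:examples}

This section shows that the transfinite definition of $\Ce$ is needed in Theorem \ref{thm:ftap}.

\begin{theorem}[{\bf No countable number of limits suffices}]\label{thm:rank}
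Let time be $\N_0$, let $d=1$, and take the gains of Example \ref{ex:markets}--a). For every countable ordinal $\xi$ there is a countable trajectory set, with increments bounded by $2$, such that $\Me=\emptyset$ and $1\notin\Ce_\xi$.
\end{theorem}

\begin{proof}
For a finite sequence $t=(n_1,\dots,n_k)$ in $\N$, let $S^t$ be the trajectory with increments
\[
1+\frac1{n_1},\ \dots,\ 1+\frac1{n_k},\ -1,\ 0,\ 0,\ \dots
\]
For a nonempty tree $\Theta$ of such sequences put $\Se_\Theta=\{S^t:t\in\Theta\}$.

We claim that $\Se_\Theta$ carries a martingale measure if and only if $\Theta$ has an infinite branch. Given a branch, move up along it or down by one, with the martingale probabilities, and stay constant after the downward move. Each upward step has probability less than $1/2$, so the path lies in $\Se_\Theta$ almost surely. Conversely, suppose a martingale measure charges a node reached by upward steps only. It must then charge one of the countably many upward successors. Starting at the root, this produces an infinite branch.

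Trees form a Polish space. Let $R_\xi$ be the set of pairs $(\Theta,f)$, where $f$ is a $(-\infty,\infty]$-valued function on all finite sequences, such that $S^t\mapsto f(t)$ belongs to $\Ce_\xi$ for the trajectory set $\Se_\Theta$. The set $R_0$ is analytic: membership means that, for some $n$, $c$ and $\lambda\ge0$,
\[
-c\le f(t)\le\sum_{i\le n}\lambda_ig_i(S^t)\quad\text{for all }t\in\Theta.
\]
For $\xi>0$, membership in $R_\xi$ means that there is a sequence $(f_n)$ with $(\Theta,f_n)\in\bigcup_{\eta<\xi}R_\eta$ and $f_n\uparrow f$ on $\Theta$. By induction, $R_\xi$ is analytic for every countable $\xi$.

Hence $\{\Theta:(\Theta,1)\in R_\xi\}$ is analytic. By the claim and Theorem \ref{thm:ftap}, it consists of trees without infinite branches. The set of all such trees is not analytic \cite[Section 27.A]{Kec}. So some tree without an infinite branch has $(\Theta,1)\notin R_\xi$.
\end{proof}

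\begin{remark}
The argument is not tied to our definition. No notion of arbitrage that is witnessed by a point of a Polish space, subject to a condition that is jointly Borel in the witness and in $\Theta$, can characterize the absence of martingale measures on the sets $\Se_\Theta$.
\end{remark}

\begin{example}
The trajectory set of \cite{BFGG} which satisfies $(L)$ at the root but has no martingale measure consists of the paths
\[
\big(1,\,2,\,2+\tfrac1n,\,2+\tfrac1n,\dots\big)
\quad\text{and}\quad
\big(1,\,1-\tfrac1{n^2},\,1-\tfrac1{n^2},\dots\big),\qquad n\in\N.
\]
Its free lunch can be written down with two limits. The functions
\[
f_{k,m}=\min\{1,\,-k\Delta_0S+m\Delta_1S\}\in\Ce_0
\]
increase in $m$ to a function $f_k$. It equals $1$ on the first family and $\min\{1,k/n^2\}$ on the second, so $f_k\uparrow1$ and $1\in\Ce_2$. Here $\overline\sigma_{\nu_0}f_k\le0$ for all $k$, whereas $\overline\sigma_{\nu_0}1=1$. The outer integral misses this free lunch because it lacks the monotone convergence property.
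\end{example}

\begin{example}
Let $\Gamma\subseteq(0,\infty)$ be a dense Borel set. Let $\Se$ consist of the paths $t\mapsto N_t-t$ on $[0,\infty)$, where $N$ is a counting path with unit jumps, all at times in $\Gamma$. Take the gains of Example \ref{ex:markets}--b). By Watanabe's characterization, the only law under which $N_t-t$ is a local martingale is the standard Poisson law.

Theorem \ref{thm:ftap} thus says that there is a free lunch exactly when the complement of $\Gamma$ has positive Lebesgue measure. Otherwise $\pi(f)$ is the Poisson expectation of $f$, for every Borel $f$ bounded from below. All these trajectory sets have the same closure, so results for closed sets cannot distinguish the two cases.
\end{example}

\appendix

\section{General Martingale Measures and Borel Portfolios}\label{app:borel}

We return to the setting of Section \ref{sec:discrete} and assume that $\Se$ is analytic.

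\begin{lemma}[{\bf Reduction to Tree Measures}]\label{lem:tree}
Let $P\in\Me$ and let $f\ge0$ be upper semianalytic. Then $\Te^1\neq\emptyset$ and $E_Pf\le\sup_{Q\in\Te^1}E_Qf$.
\end{lemma}

\begin{proof}
Choose a Borel set $B\subseteq\Se$ with $P(B)=1$, and Borel kernels with mean zero for the increments under $P$. Let $P_\nu$ be the law that these kernels generate from an initial segment $\nu$. The set
\[
\Se'=\{S\in B:\ P_{(S_0,\dots,S_j)}(B)=1\text{ for all }j\}
\]
is Borel, $P(\Se')=1$, and $P_\nu(\Se')=1$ for every node $\nu$ of $\Se'$. We may replace $\Se$ by $\Se'$. It suffices to prove $E_{P_\nu}f\le J_\nu f$ at all nodes. The case $f=1$ then verifies the hypothesis of Lemma \ref{lem:restart}, which gives the assertion.

Suppose instead that $X$ is excessive, $X_\infty\ge f$ on $\Se_\nu$ and $X(\nu)<E_{P_\nu}f$. By inner regularity there are $\eps>0$ and a bounded upper semicontinuous $u$ on $\Omega$ with $0\le u\le f\one_\Se$ and $E_{P_\nu}u\ge X(\nu)+\eps$. Put $U(\mu)=E_{P_\mu}u$.

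The mean of an integrable random vector in a finite-dimensional space lies in the convex hull of any set that contains it almost surely. At each node $\mu$ there is therefore a finitely supported probability $p$ on $D_\mu$ with mean zero and $\sum_xp(x)U(\mu x)=U(\mu)$. Consequently the inequality $U\ge X+\eps$ passes from $\mu$ to at least one successor.

We obtain a path $S\in\Omega$ extending $\nu$ along which this inequality holds from $\nu$ onwards. By upper semicontinuity,
\[
u(S)\ge\limsup_nU_n(S)\ge\liminf_nX_n(S)+\eps .
\]
In particular $u(S)>0$, so $S\in\Se_\nu$ and $f(S)>X_\infty(S)$. This is a contradiction.
\end{proof}

The next proof uses the following fact from \cite{KS}. If measurable $\R^d$-valued functions satisfy $\liminf|h^n|<\infty$ at every point, there are strictly increasing measurable indices along which they converge at every point.

\begin{lemma}[{\bf One-Step Closedness}]\label{lem:KS}
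Suppose that all nodes at time $j$ are balanced. Let $V^n$ and $h^n$ be Borel functions of these nodes, with values in $\R$ and $\R^d$. Assume that $V=\liminf V^n$ is finite and that, at each node $\nu$, $\inf_n(V^n+h^n\cdot x)>-\infty$ for all $x\in D_\nu$. Then there is a Borel function $h$ such that, at each node $\nu$,
\[
\liminf_n\,(V^n+h^n\cdot x)\le V+h\cdot x\quad\text{for all }x\in D_\nu .
\]
\end{lemma}

\begin{proof}
Passing to a Borel subsequence can only increase the left-hand side, so assume $V^n\to V$. Where $\liminf|h^n|<\infty$, let $h$ be the limit along a further Borel subsequence.

Elsewhere, pass to a Borel subsequence along which $h^n/|h^n|$ converges to a unit vector $e$. The lower bound gives $e\cdot x\ge0$ on $D_\nu$, and hence $e\cdot x=0$ on $D_\nu$. Let $i$ be the first index with $e_i\neq0$, and replace $h^n$ by $h^n-(h^n_i/e_i)e$. This does not change $h^n\cdot x$. It makes the $i$-th coordinate vanish for all $n$, and coordinates that already vanished for all $n$ still do. Repeat the procedure. After at most $d$ replacements the first case applies everywhere.
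\end{proof}

Put $v_k=k\big(1+\sum_{j<k}|\Delta_jS|\big)$. Every $f\in\Le$ satisfies $f\ge-v_k$ for some $k$. Call a wealth process $\Pi$ \emph{tame} if its portfolio is Borel and, for some $k$, we have $\Pi_n\ge-v_k$ for all $n\ge k$. Under $Q\in\Te^1_\nu$, the functions $v_k,\Pi_0,\dots,\Pi_k$ take finitely many values. A tame $\Pi$ is thus a $Q$-martingale bounded from below, from $\nu$ onwards, and
\begin{equation}\label{eq:tame}
\Pi(\nu)\ge E_Q\Pi_\infty,\qquad Q\in\Te^1_\nu .
\end{equation}

\begin{proposition}[{\bf Collapse of the limits}]\label{prop:collapse}
Suppose there is no arbitrage. For every $f\in\Ce$ and $\eps>0$ there is a tame wealth process with $\Pi_0=\eps$ and $\Pi_\infty\ge f$.
\end{proposition}

\begin{proof}
The assertion holds on $\Ce_0$. We show that it is preserved when $f_n\uparrow f$. Choose $k$ with $f_1\ge-v_k$, and tame $\Pi^n$ with $\Pi^n_0=\eps/2$ and $\Pi^n_\infty\ge f_n$.

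By the proof of Theorem \ref{thm:discrete}, all nodes are balanced and no $\Te^1_\nu$ is empty. So \eqref{eq:tame} gives $\inf_n\Pi^n(\nu)>-\infty$ at every node, and $\Pi^n_j\ge-v_k$ for all $n$ and all $j\ge k$.

Apply the construction of Lemma \ref{lem:fatou} to $X^n=\Pi^n+v_k$ from each node at time $k$, always with the same weights. The processes $Z^{m,a,b}$, kept constant before time $k$, are nonnegative wealth processes of Borel portfolios. Let $Z$ be their weighted sum, with $Z_0\le\eps/2$, and let $Z^{(n)}$ be its $n$-th partial sum. Then
\[
Y=\liminf_n\big(\Pi^n+Z^{(n)}\big)=\liminf_n\Pi^n+Z
\]
satisfies $Y_0\le\eps$, $Y_\infty\ge f$, and $Y_j\ge-v_k$ for $j\ge k$.

By induction on $j$, the function $Y_j$ is finite and Lemma \ref{lem:KS} provides a Borel $H_j$ with $Y_{j+1}\le Y_j+H_j\cdot\Delta_jS$. The process $\Pi^{\eps,H}\ge Y$ has the required properties.
\end{proof}

\begin{proof}[{\bf End of the proof of Theorem \ref{thm:discrete}}]
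Assume (i), and let $f$ be upper semianalytic; we may take $f\ge0$. By Theorem \ref{thm:ftap} and Lemma \ref{lem:tree}, the right-hand side of \eqref{eq:duality} equals $\sup_{Q\in\Me}E_Qf=\pi(f)$. If this value is finite, then $f-\pi(f)\in\Ce$. Proposition \ref{prop:collapse} gives a tame wealth process that superhedges $f$ from capital $\pi(f)+\eps$. By \eqref{eq:tame} it is nonnegative, so its Borel portfolio is admissible.

Finally, suppose that there is an arbitrage; we find a Borel one. If some node is unbalanced, a single trade at that node will do. Otherwise $J_\nu1<1$ at some node $\nu$, since else the proof of (i) $\Rightarrow$ (ii) would yield (ii), and hence (i). Regard $\nu$ as the root, and let $\overline\Se$ be the closure of $\Se_\nu$ in the node topology.

The set $\overline\Se$ consists of the paths all of whose initial segments are nodes of $\Se_\nu$, so it is analytic. It has the same nodes as $\Se_\nu$, all balanced, and it carries every tree measure. By Lemma \ref{lem:onestep} it satisfies (ii). By Lemma \ref{lem:capacity}, the price of $\one_{\Se_\nu}$ on $\overline\Se$ is
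\[
\sup_{Q\in\Te_\nu}Q(\Se)=J_\nu1<1 .
\]
The first paragraph gives an admissible Borel portfolio that superhedges this claim from capital less than one. Used from $\nu$ onwards, it is an arbitrage on $\Se$.
\end{proof}

\end{document}
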